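\documentclass[10pt,a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\KI}{K_h^{\mathrm{I}}}
\newcommand{\KII}{K_h^{\mathrm{II}}}
\newcommand{\Kex}{K_h^{\mathrm{ex}}}
\newcommand{\Eh}{\mathsf{E}_h}

\title{Sharp convergence rates for node-to-segment contact\\ on non-matching meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, frictionless contact of two independently meshed elastic bodies along a flat interface is discretized by linear finite elements with pointwise non-penetration conditions. The two-pass node-to-segment condition over-constrains the interface and is commonly regarded as locking. Our main theorem shows that in 2D it converges for every load on all pairs of shape-regular meshes, and that the rate is optimal for isotropic bodies with volume forces in $H^1$. The same holds in 3D once edge-to-edge constraints are added. For general loads we obtain the order $4s/(2s+3)$ for solutions in $H^{1+s}$ and prove that it is sharp in 2D. The proofs combine one-sided approximation operators with the additional regularity of a weighted mean of the two contact surfaces. For the one-pass condition we determine the consistency error as a function of both mesh sizes, with matching lower bounds. This gives a necessary and sufficient condition for its convergence.
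\end{abstract}

\textbf{AMS-Classification:} 65N30, 65N15, 74M15

\textbf{Key words:} Unilateral contact, non-matching meshes, node-to-segment method, locking, one-sided approximation

\section{Introduction}

Let $\Omega_1,\Omega_2\subseteq\mathbb R^d$, $d\in\{2,3\}$, be two linearly elastic bodies which touch along a flat interface $\Gamma$. We study the frictionless contact problem
\begin{equation}
-\Div\sigma_i(u_i)=f_i\quad\text{in }\Omega_i,\qquad
[u]\ge0,\quad\lambda\ge0,\quad\lambda\,[u]=0\quad\text{on }\Gamma,
\end{equation}
where $[u]$ is the normal gap and $\lambda$ the contact pressure. It is discretized by linear finite elements on two unrelated meshes. The \emph{node-to-segment} condition (node-to-surface in 3D) is a standard choice in engineering software, see, e.g., \cite{HGB,ZdL}. Its \emph{one-pass} version forbids the nodes of one mesh, the slave, to cross the facets of the other, the master. Its \emph{two-pass} version also imposes this condition with the roles exchanged.

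Both versions have known defects. The one-pass method fails the contact patch test \cite{TP}. The two-pass method imposes up to twice as many constraints as either mesh has interface nodes, and it violates the discrete inf-sup condition. It is therefore described as over-constrained and locking, see \cite{EB,SP,PL} and, for a recent account, \cite{LBSA}. These defects have motivated mortar methods \cite{BHL,Wohlmuth}, local average conditions \cite{DH2} and Nitsche's method \cite{CHR,GSV}, for all of which optimal error estimates are available.

Much less has been proved about the pointwise conditions themselves. The closest work is that of Hild \cite{Hild}, who compares the one-pass condition in 2D with the mortar condition and obtains a suboptimal error bound for it. The suboptimality of pointwise matching for linear problems goes back to \cite{BMP}. Exact non-penetration of the discrete surfaces is also the basis of incremental potential contact, whose convergence is studied experimentally in \cite{IPC}. To our knowledge, three questions have remained open. Does the two-pass method lock as the meshes are refined? At which rate does it converge, if at all? How does the error of the one-pass method depend on the two mesh sizes?

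In this paper we answer these questions for a flat interface without initial gap. Let $h$ be the global mesh size, and let $u\in H^{1+s}$ with $1/2<s<3/2$.
\begin{enumerate}
\item The two-pass method in 2D, and exact non-penetration in 3D, converge for every load. For homogeneous isotropic bodies with volume forces in $H^1$ and $s\neq1$, the energy error is $O(h^{\min\{s,1\}})$, which is the optimal rate. No relation between the two meshes is required (Theorem \ref{Thm:Main}).
\item For general materials and loads the error is $O(h^{4s/(2s+3)})$. In 2D this exponent cannot be improved (Theorem \ref{Thm:Lower}). For $H^2$ solutions with volume forces in $L^2$ it equals $4/5$.
\item For quasi-uniform interface meshes of sizes $h_1$ (slave) and $h_2$ (master), the one-pass method has an additional error $\kappa(h_1,h_2)$, given in \eqref{Eq:kappa}. It converges for all loads if and only if $\kappa\to0$ (Theorem \ref{Thm:Nodal}). If $h_1\le h_2$, then $\kappa=h_1^2h_2^{-3/2}$, and in 3D a second pass does not improve this order.
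\end{enumerate}

The main difficulty is that the two discrete trace spaces may have only the affine functions in common. In that case the discrete gap cannot vanish on a curved contact zone, which rules out the comparison functions used on matching meshes. We therefore do not try to close the gap. We place a separating surface between the deformed bodies and approximate it from below on one mesh and from above on the other. The cost is governed by the second derivatives of the separating surface. For isotropic bodies, we show that the mean of the two contact surfaces, weighted by the stiffnesses of the bodies, is smoother than either of them. This yields the optimal rate.

Several ingredients are classical. The energy argument is that of Falk \cite{Falk}, and one-sided approximation for variational inequalities goes back to Mosco and Strang \cite{MS}. The estimate at the free boundary is a variant of an argument of Drouet and Hild \cite{DH1}. The regularity result rests on the half-space solution of Boussinesq and Love, see \cite{Johnson}. One lower bound uses capacity potentials as in Cioranescu and Murat \cite{CM}.

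The remainder is organized in the following way. Section \ref{Sec:Notation} fixes the notation. Section \ref{Sec:Main} contains the discrete problems and the theorems, and derives the upper bounds from three lemmata. These are proved in Sections \ref{Sec:OneSided} -- \ref{Sec:Penetration}. The lower bounds are established in Section \ref{Sec:Lower}.

\section{Notation}\label{Sec:Notation}

We set $m:=d-1$, write points as $x=(x',y)\in\mathbb R^m\times\mathbb R$, and denote the last unit vector by $e$.

\subsection{Meshes}

Let $\Omega_1,\Omega_2$ be disjoint bounded Lipschitz polytopes. The interface $\Gamma$ is a relatively open, connected Lipschitz polytope in $\{y=0\}$ that is contained in a face of each body, with $\Omega_1$ below and $\Omega_2$ above it. Let $r(x):=\dist(x,\partial\Gamma)$ be the distance to its relative boundary. There is $c_\Omega\in(0,1/4]$ such that, for all $x\in\Gamma$, the lower and upper halves of the ball $B(x,2c_\Omega r(x))$ lie in $\Omega_1$ and $\Omega_2$, respectively. Each body is clamped on a closed polytopal set $\Gamma_{D,i}\subseteq\partial\Omega_i\setminus\overline\Gamma$ of positive surface measure.

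Let $\mathcal T_i$ be a conforming, shape-regular simplicial mesh of $\Omega_i$ which resolves $\Gamma$ and $\Gamma_{D,i}$. The largest diameter in $\mathcal T_1\cup\mathcal T_2$ is $h\le1$. We collect the facets of $\mathcal T_i$ in $\overline\Gamma$ in the set $\mathcal F_i$, and their vertices in $\mathcal N_i$. We write $h_F:=\operatorname{diam}F$ and $h_i:=\max_{F\in\mathcal F_i}h_F$. For $F\in\mathcal F_i$, let $\omega_F^0:=F$, and let $\omega_F^{n+1}$ be the union of the facets in $\mathcal F_i$ that meet $\omega_F^n$. We abbreviate $\omega_F:=\omega_F^1$. For fixed $n$ these patches have finite overlap.

\begin{convention}
The notation $A\lesssim B$ stands for $A\le CB$, and $A\approx B$ for $A\lesssim B\lesssim A$. The constant may depend on the geometry, the materials, the Sobolev exponents, the shape regularity and, where it is assumed, the quasi-uniformity of each $\mathcal F_i$. It never depends on the position of the two meshes relative to each other, nor on $h_1/h_2$.
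\end{convention}

\subsection{Function spaces}

The Sobolev--Slobodeckij norm and seminorm of $H^t(\omega)$ are $\|\cdot\|_{t,\omega}$ and $|\cdot|_{t,\omega}$. For a pair $v=(v_1,v_2)$ of vector fields we set $\|v\|_t^2:=\sum_i\|v_i\|_{t,\Omega_i}^2$. The energy space, the normal traces and the gap are
\[
V:=\{v\mid v_i\in H^1(\Omega_i)^d,\ v_i=0\text{ on }\Gamma_{D,i}\},\qquad
\tau_iv:=v_i\cdot e|_\Gamma,\qquad [v]:=\tau_2v-\tau_1v .
\]
Let $V_h\subseteq V$ be the subspace of piecewise affine pairs. Then $S_i:=\tau_iV_h$ consists of all continuous piecewise affine functions on $\mathcal F_i$. Its nodal basis is $(\phi_z)_{z\in\mathcal N_i}$, and its nodal interpolation operator is $I_i$. For continuous $\varphi$ and $F\in\mathcal F_i$ we put
\[
\varepsilon_F(\varphi):=\min_{q\text{ affine}}\|\varphi-q\|_{L^\infty(\omega_F)},
\qquad\text{so that}\qquad \|\varphi-I_i\varphi\|_{L^\infty(F)}\le2\varepsilon_F(\varphi).
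\]

We use the following standard estimates \cite{DS,EG}. For $0<\alpha\le1$, fixed $n$ and $\omega=\omega_F^n$, with $\overline\varphi_\omega$ the integral mean,
\begin{subequations}
\begin{align}
\min_{q\text{ affine}}\|\varphi-q\|_{L^\infty(\omega)}&\lesssim h_F^{1+\alpha-m/2}|\varphi|_{1+\alpha,\omega},\label{Eq:BH}\\
\|\nabla(\varphi-I_i\varphi)\|_{0,F}&\lesssim h_F^\alpha|\varphi|_{1+\alpha,F},\label{Eq:Interp}\\
\|\varphi-\overline\varphi_\omega\|_{0,\omega}&\lesssim h_F^\alpha|\varphi|_{\alpha,\omega},\label{Eq:Poincare}\\
\|\varphi\|_{1/2,\Gamma}^2&\lesssim\|\varphi\|_{0,\Gamma}\|\varphi\|_{1,\Gamma}.\label{Eq:Mult}
\end{align}
\end{subequations}
On a bounded Lipschitz domain $G$, Hardy's inequality \cite[Thms. 1.4.2.4 and 1.4.4.4]{Grisvard} states
\begin{equation}\label{Eq:Hardy}
\|\dist(\cdot,\partial G)^{-\beta}\varphi\|_{0,G}\lesssim\|\varphi\|_{\beta,G}\qquad\text{for }0\le\beta<1/2 .
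\end{equation}
The next lemma is routine and is proved in the appendix.

\begin{lemma}\label{Lem:Standard}
\begin{enumerate}
\item Let $0<\alpha\le1$, $\varphi\in H^{1+\alpha}(\Gamma)$ and $\chi\in S_i$. If $\|\varphi-\chi\|_{L^\infty(F)}\lesssim\varepsilon_F(\varphi)$ for all $F\in\mathcal F_i$, then $\|\varphi-\chi\|_{1/2,\Gamma}\lesssim h^{\alpha+1/2}\|\varphi\|_{1+\alpha,\Gamma}$.
\item There are linear maps $L_i:S_i\to V_h$ such that $L_i\chi$ vanishes on the other body, $\tau_iL_i\chi=\chi$ and $\|L_i\chi\|_1\lesssim\|\chi\|_{1/2,\Gamma}$.
\item For $z\in V$, $\varphi_1\in S_1$ and $\varphi_2\in S_2$ there is $v\in V_h$ with $\tau_iv=\varphi_i$ and
\[
\|z-v\|_1\lesssim\min_{z_h\in V_h}\|z-z_h\|_1+\sum_{i=1}^2\|\tau_iz-\varphi_i\|_{1/2,\Gamma}.
\]
\end{enumerate}
\end{lemma}

\section{Convergence of pointwise contact conditions}\label{Sec:Main}

In this section we define the three discrete problems and state the results. The upper bounds are then reduced to three auxiliary statements.

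\subsection{The model problem and the discrete contact conditions}

Let $\epsilon(v)$ be the symmetric gradient and $\sigma_i(v):=\mathbb C_i\epsilon(v)$, where the elasticity tensors $\mathbb C_i$ are symmetric, bounded and uniformly positive definite. We set $a(u,v):=\sum_i\int_{\Omega_i}\sigma_i(u_i):\epsilon(v_i)$. By Korn's inequality, $\|v\|_a:=a(v,v)^{1/2}\approx\|v\|_1$ on $V$.

For a load $\ell\in V'$, the displacement $u$ minimizes $J(v):=\frac12a(v,v)-\ell(v)$ over $K:=\{v\in V\mid[v]\ge0\}$. The gap operator maps $V$ onto $H^{1/2}(\Gamma)$. Hence $u\in K$ is characterized by the existence of a contact pressure $\lambda\in H^{1/2}(\Gamma)'$ with
\begin{equation}\label{Eq:KKT}
a(u,v)-\ell(v)=\langle\lambda,[v]\rangle\quad\forall v\in V,\qquad\lambda\ge0,\qquad\langle\lambda,[u]\rangle=0 .
\end{equation}
The discrete solution $u_h$ minimizes $J$ over one of the cones
\begin{subequations}
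\begin{align}
\KI&:=\{v\in V_h\mid[v](z)\ge0\ \ \forall z\in\mathcal N_1\}&&\text{(one-pass)},\\
\KII&:=\{v\in V_h\mid[v](z)\ge0\ \ \forall z\in\mathcal N_1\cup\mathcal N_2\}&&\text{(two-pass)},\\
\Kex&:=K\cap V_h&&\text{(exact non-penetration)}.
\end{align}
\end{subequations}
Clearly $\Kex\subseteq\KII\subseteq\KI$. For $d=2$ the gap is affine between consecutive points of $\mathcal N_1\cup\mathcal N_2$, and therefore
\begin{equation}
\KII=\Kex\qquad\text{if }d=2 .
\end{equation}
For $d=3$ one obtains $\Kex$ from $\KII$ by adding the constraints at the points where edges of the two meshes cross.

The convergence rates use one or both of the following assumptions.
\begin{description}
\item[(R)] For some $s\in(1/2,3/2)$ and $\alpha:=s-1/2$, the quantity $M:=\|u\|_{1+s}+\|\lambda\|_{\alpha,\Gamma}$ is finite. We write $\bar s:=\min\{s,1\}$.
\item[(I)] The bodies are homogeneous and isotropic, i.e.,
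$\mathbb C_i\epsilon=2\mu_i\big(\epsilon+\frac{\nu_i}{1-2\nu_i}(\operatorname{tr}\epsilon)\operatorname{Id}\big)$ with $\mu_i>0$ and $-1<\nu_i<1/2$. The load is
\begin{equation}\label{Eq:Load}
\ell(v)=\sum_{i=1}^2\Big(\int_{\Omega_i}f_i\cdot v_i+\int_{\partial\Omega_i\setminus\Gamma}t_i\cdot v_i\Big)-p_0\int_\Gamma[v]
\end{equation}
with $f_i\in H^1$, $t_i\in L^2$ and a constant prestress $p_0\in\mathbb R$.
\end{description}
Under (I), equation \eqref{Eq:KKT} gives
\begin{equation}\label{Eq:Strong}
-\Div\sigma_i(u_i)=f_i\ \text{ in }\Omega_i,\qquad\sigma_1(u_1)e=\sigma_2(u_2)e=-(\lambda-p_0)e\ \text{ on }\Gamma .
\end{equation}
In this case (R) follows from $u\in H^{1+s}$ by the trace theorem.

\subsection{Recap: The energy identity}

We recall the argument of \cite{Falk} in the form needed here. By \eqref{Eq:KKT},
\begin{equation}\label{Eq:Identity}
J(v)-J(u)=\tfrac12\|u-v\|_a^2+\langle\lambda,[v]\rangle\qquad\forall v\in V .
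\end{equation}
Define $\Eh\ge0$ by $\Eh^2:=\min_{v\in\Kex}J(v)-J(u)$. All three cones contain $\Kex$, so each of the discrete solutions satisfies
\begin{equation}\label{Eq:Falk}
\tfrac12\|u-u_h\|_a^2+\langle\lambda,[u_h]\rangle\le\Eh^2 .
\end{equation}
For the cone $\Kex$, both terms on the left are non-negative. No discrete inf-sup condition is involved.

\subsection{The main theorem}

\begin{theorem}[Absence of locking]\label{Thm:Main}
Let $\mathcal T_1,\mathcal T_2$ be any shape-regular meshes. Let $u_h$ be the solution for $\Kex$, which is the two-pass solution if $d=2$. Then $\|u-u_h\|_a\le\sqrt2\,\Eh$, and the following holds.
\begin{enumerate}
\item For every $\ell\in V'$ we have $\Eh\to0$ as $h\to0$.
\item Under \textup{(R)} and \textup{(I)} with $s\neq1$,
\begin{equation}\label{Eq:Optimal}
\Eh\lesssim h^{\bar s}\,(M+\|f\|_1).
\end{equation}
For $s=1$ this bound holds with $\|r^{-1/2}\lambda\|_{0,\Gamma}$ added inside the bracket.
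\item Under \textup{(R)} alone, $\Eh\lesssim h^{4s/(2s+3)}M$.
\end{enumerate}
\end{theorem}

For $s=1$ the additional term is finite if, for instance, the pressure vanishes near $\partial\Gamma$. Without this term, part 2 still gives every order below one.

The cones $\KI$, and $\KII$ for $d=3$, allow some penetration. Its effect is measured by
\begin{equation}\label{Eq:kappa}
\kappa:=\begin{cases}
h_1^2\,h_2^{-3/2}&h_1\le h_2,\\
h_1^{1/2}\,(1+\log(h_1/h_2))^{1/2}&h_1>h_2,\ d=2,\\
h_1\,h_2^{-1/2}&h_1>h_2,\ d=3.
\end{cases}
\end{equation}

\begin{theorem}[Nodal constraints]\label{Thm:Nodal}
Let each of $\mathcal F_1$ and $\mathcal F_2$ be quasi-uniform.
\begin{enumerate}
\item If \textup{(R)} holds and $\lambda\in L^\infty(\Gamma)$, then the solutions for $\KI$ and $\KII$ satisfy
\begin{equation}\label{Eq:NodalBound}
\|u-u_h\|_a\lesssim\Eh+h^s\|u\|_{1+s}+\kappa\,\|\lambda\|_{L^\infty(\Gamma)}.
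\end{equation}
For $\KII$ one may number the bodies so that $h_1\le h_2$.
\item Consider a sequence of such meshes with $h\to0$. The two-pass solutions converge to $u$ for every $\ell\in V'$. The one-pass solutions converge to $u$ for every $\ell\in V'$ if and only if $\kappa\to0$.
\end{enumerate}
\end{theorem}

For the lower bounds we use the load $\ell_0(v):=-\int_\Gamma[v]$, for which $u=0$ and $\lambda=1$. In the \emph{box geometry}
\[
\Gamma=(0,1)^m,\qquad\Omega_1=\Gamma\times(-1,0),\qquad\Omega_2=\Gamma\times(0,1),\qquad\text{clamped at }y=\pm1,
\]
this is the contact patch test for homogeneous bodies. Indeed, $\ell_0$ results from prescribing a uniform compression with stress $-e\otimes e$ on the clamped faces and subtracting this state from the displacement.

\begin{theorem}[Sharpness]\label{Thm:Lower}
\begin{enumerate}
\item There is $C_0>1$ such that, for $\ell=\ell_0$ and all quasi-uniform $\mathcal F_1,\mathcal F_2$ with $h_1\ge C_0h_2$, the one-pass solution satisfies $\|u-u_h\|_a\approx\min\{1,\kappa\}$.
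\item In the box geometry, any sizes $h_1\le h_2$ are realized, up to constant factors, by meshes on which the one-pass solution for $\ell_0$ satisfies $\|u-u_h\|_a\approx h_1^2h_2^{-3/2}$. For $d=3$ these meshes have $\KI=\KII$.
\item Let $d=2$ and $1/2<s<3/2$, and consider homogeneous isotropic bodies in the box geometry. There are a load with $u\in H^{1+s}$ and $\lambda=1$, and a sequence of quasi-uniform meshes with $h\to0$, such that the two-pass solutions satisfy
\[
\|u-u_h\|_a\ge h^{4s/(2s+3)+o(1)} .
\]
For $s=1$ the load has the form \eqref{Eq:Load} with $f\in L^2$.
\end{enumerate}
\end{theorem}

Theorem \ref{Thm:Lower} is proved in Section \ref{Sec:Lower}. The upper bounds rest on the following three lemmata. The first one bounds $\Eh$ in terms of an arbitrary separating surface $W$. Its proof is given in Section \ref{Sec:OneSided}.

\begin{lemma}\label{Lem:Recovery}
For every $\ell\in V'$ we have $\Eh\to0$ as $h\to0$. If \textup{(R)} holds, $\theta\in[0,1]$ and $w:=(1-\theta)\tau_1u+\theta\tau_2u$, then every $W\in H^{1+\alpha}(\Gamma)$ satisfies
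\begin{equation}\label{Eq:Recovery}
\Eh^2\lesssim h^{2\bar s}\big(M^2+\|W\|_{1+\alpha,\Gamma}^2\big)+\|w-W\|_{1/2,\Gamma}^2+\sum_{i=1}^2\sum_{F\in\mathcal F_i}\varepsilon_F(W)\int_F\lambda .
\end{equation}
\end{lemma}

For isotropic bodies, one value of $\theta$ makes $w$ itself smooth enough. This is shown in Section \ref{Sec:Mean}.

\begin{lemma}\label{Lem:Mean}
Assume \textup{(R)} and \textup{(I)}, and set $c_i:=(1-\nu_i)/\mu_i$. Then the mean surface
\[
w:=\frac{c_2\tau_1u+c_1\tau_2u}{c_1+c_2}
\]
belongs to $H^2_{\mathrm{loc}}(\Gamma)$, and $\|r^{1-\alpha}D^2w\|_{0,\Gamma}\lesssim\|u\|_{1+s}+\|f\|_1$.
\end{lemma}

The last lemma controls the penetration between the slave nodes. It is the subject of Section \ref{Sec:Penetration}.

\begin{lemma}\label{Lem:Penetration}
Let $\mathcal F_1,\mathcal F_2$ be quasi-uniform and $0<\alpha<1$. Then all $\chi\in S_2$ and $\varphi\in H^{1+\alpha}(\Gamma)$ satisfy
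\[
\|\chi-I_1\chi\|_{L^1(\Gamma)}\lesssim\kappa\big(\|\chi-\varphi\|_{1/2,\Gamma}+h^{\alpha+1/2}\|\varphi\|_{1+\alpha,\Gamma}\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
The bound $\|u-u_h\|_a\le\sqrt2\,\Eh$ follows from \eqref{Eq:Falk}. Part 1 is contained in Lemma \ref{Lem:Recovery}.

\textbf{@2.:} We apply \eqref{Eq:Recovery} with $W=w$, the mean surface. The trace theorem gives $\|w\|_{1+\alpha,\Gamma}\lesssim M$, so only the last sum remains to be estimated. Set $\beta:=\min\{\alpha,1-\alpha\}$, so that $1+\alpha+\beta=2\bar s$. For $F\in\mathcal F_i$ let $r_F:=\dist(\omega_F,\partial\Gamma)$.

\textbf{Case 1: $r_F\ge h_F$.} Then $r\approx r_F$ on $\omega_F$. We use \eqref{Eq:BH} for $H^2$ functions and $\alpha+\beta-1\le0$ to obtain
\[
\varepsilon_F(w)\int_F\lambda\lesssim h_F^2\,r_F^{\alpha+\beta-1}\|r^{1-\alpha}D^2w\|_{0,\omega_F}\|r^{-\beta}\lambda\|_{0,F}
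\le h_F^{2\bar s}\|r^{1-\alpha}D^2w\|_{0,\omega_F}\|r^{-\beta}\lambda\|_{0,F}.
\]

\textbf{Case 2: $r_F<h_F$.} Then $r\lesssim h_F$ on $F$, and \eqref{Eq:BH} gives
\[
\varepsilon_F(w)\int_F\lambda\lesssim h_F^{1+\alpha+\beta}|w|_{1+\alpha,\omega_F}\|r^{-\beta}\lambda\|_{0,F}.
\]

By the Cauchy--Schwarz inequality, finite overlap and Lemma \ref{Lem:Mean}, the sum in \eqref{Eq:Recovery} is bounded by a multiple of $h^{2\bar s}(M+\|f\|_1)\|r^{-\beta}\lambda\|_{0,\Gamma}$. If $s\neq1$, then $\beta<1/2$ and $\beta\le\alpha$, so \eqref{Eq:Hardy} yields $\|r^{-\beta}\lambda\|_{0,\Gamma}\lesssim M$. If $s=1$, then $\beta=1/2$, which gives the additional term.

\textbf{@3.:} Take $\theta=0$ and extend $w=\tau_1u$ boundedly to $H^{1+\alpha}(\mathbb R^m)$. For $0<\delta\le1$, let $W$ be the part of this extension with frequencies $|\xi|\le1/\delta$. Then
\[
\|W\|_{1+\alpha,\Gamma}\lesssim M,\qquad\|w-W\|_{1/2,\Gamma}\lesssim\delta^sM,\qquad\|W\|_{2,\Gamma}\lesssim\delta^{s-3/2}M .
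\]
By \eqref{Eq:BH}, the sum in \eqref{Eq:Recovery} is bounded by a multiple of $h^2\|W\|_{2,\Gamma}\|\lambda\|_{0,\Gamma}$. Hence
\[
\Eh^2\lesssim\big(h^{2\bar s}+\delta^{2s}+h^2\delta^{s-3/2}\big)M^2 .
\]
The choice $\delta=h^{4/(2s+3)}$ makes the last two terms equal to $h^{8s/(2s+3)}$. Since $4s/(2s+3)\le\bar s$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Nodal}]
Both discrete solutions lie in $\KI$, so $I_1[u_h]\ge0$. With $\chi:=\tau_2u_h$ and $I_1\tau_1u_h=\tau_1u_h$, this gives
\begin{equation}\label{Eq:Pen}
[u_h]=I_1[u_h]+(\chi-I_1\chi)\ge\chi-I_1\chi .
\end{equation}
The cone $\KII$ is symmetric in the two bodies, so for this cone we may assume $h_1\le h_2$.

\textbf{@1.:} We combine \eqref{Eq:Falk}, \eqref{Eq:Pen} and Lemma \ref{Lem:Penetration} with $\varphi=\tau_2u$:
\[
\|u-u_h\|_a^2\lesssim\Eh^2+\kappa\|\lambda\|_{L^\infty(\Gamma)}\big(\|u-u_h\|_a+h^s\|u\|_{1+s}\big).
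\]
Young's inequality gives \eqref{Eq:NodalBound}.

\textbf{@2.:} Suppose that $\kappa\to0$. This always holds for $\KII$, because $\kappa\le h^{1/2}$ if $h_1\le h_2$. The sequence $u_h$ is bounded, since $J(u_h)\le J(0)$. By \eqref{Eq:Pen} and Lemma \ref{Lem:Penetration} with $\varphi=0$, the negative part of $[u_h]$ tends to zero in $L^1(\Gamma)$. The trace into $L^1(\Gamma)$ is compact, so every weak accumulation point of $u_h$ lies in $K$. Therefore $\liminf\langle\lambda,[u_h]\rangle\ge0$. Now \eqref{Eq:Falk} and $\Eh\to0$ imply $u_h\to u$.

Conversely, let $\kappa\ge c>0$ along a subsequence. If $h_1\le C_0h_2$, then $\kappa\lesssim h^{1/2}$. Hence eventually $h_1>C_0h_2$ along this subsequence. By Theorem \ref{Thm:Lower}(1), the one-pass solutions for $\ell_0$ do not converge to $u$.
\end{proof}

The multipliers of the individual two-pass constraints need not be unique or stable. The total reaction on either body, however, is well behaved. Define $\lambda_{h,i}\in S_i$ by
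\[
\int_\Gamma\lambda_{h,i}[v]=a(u_h,v)-\ell(v)\qquad\text{for all }v\in V_h\text{ that vanish on the other body}.
\]
This is well defined: if $[v]=0$, then $u_h\pm v$ is admissible and the right-hand side vanishes.

\begin{corollary}
If \textup{(R)} holds and $\mathcal F_i$ is quasi-uniform, then for each of the three cones
\[
\|\lambda-\lambda_{h,i}\|_{0,\Gamma}\lesssim h_i^{-1/2}\|u-u_h\|_a+h_i^\alpha\|\lambda\|_{\alpha,\Gamma}.
\]
\end{corollary}

\begin{proof}
Let $P_i$ be the $L^2$ projection onto $S_i$ and $\chi:=\lambda_{h,i}-P_i\lambda$. By \eqref{Eq:KKT} and an inverse inequality,
\[
\|\chi\|_{0,\Gamma}^2=|a(u_h-u,L_i\chi)|\lesssim\|u-u_h\|_a\,h_i^{-1/2}\|\chi\|_{0,\Gamma}.
\]
It remains to use $\|\lambda-P_i\lambda\|_{0,\Gamma}\lesssim h_i^\alpha\|\lambda\|_{\alpha,\Gamma}$.
\end{proof}

\begin{remark}
Let $h_2\approx h$, $\lambda\in L^\infty(\Gamma)$, and let \eqref{Eq:Optimal} hold with $\bar s=1$. Then the one-pass method is of first order if $h_1\lesssim h^{5/4}$. By Theorem \ref{Thm:Lower}(2), the exponent $5/4$ cannot be lowered. A slave mesh that is graded towards $\Gamma$ achieves $h_1\approx h^{5/4}$ with $O(h^{-d}+h_1^{-m})=O(h^{-d})$ elements.
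\end{remark}

\section{The one-sided approximation operators}\label{Sec:OneSided}

Here we prove Lemma \ref{Lem:Recovery}. We need two kinds of operators, each of which acts on one interface mesh only. The first kind approximates the separating surface. For $\varphi\in C(\overline\Gamma)$, set
\begin{equation}
I_i^\pm\varphi:=I_i\varphi\pm\sum_{z\in\mathcal N_i}\delta_z\phi_z,\qquad
\delta_z:=\max_{F\in\mathcal F_i,\ z\in F}\|\varphi-I_i\varphi\|_{L^\infty(F)} .
\end{equation}
For every vertex $z$ of $F$ we have $\|\varphi-I_i\varphi\|_{L^\infty(F)}\le\delta_z\le2\varepsilon_F(\varphi)$. Since the $\phi_z$ form a non-negative partition of unity,
\begin{equation}\label{Eq:OneSided}
I_i^-\varphi\le\varphi\le I_i^+\varphi,\qquad\|\varphi-I_i^\pm\varphi\|_{L^\infty(F)}\le4\varepsilon_F(\varphi)\quad\forall F\in\mathcal F_i .
\end{equation}

The second kind approximates the gap. For $z\in\mathcal N_i$, choose a facet $F_z\in\mathcal F_i$ with $z\in F_z$. Let $\psi_z$ be the affine function with $\int_{F_z}\psi_zq=q(z)$ for all affine $q$. It satisfies $\|\psi_z\|_{L^\infty(F_z)}\lesssim|F_z|^{-1}$. We define the truncated Scott--Zhang operator
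\begin{equation}
\Pi_ig:=\sum_{z\in\mathcal N_i}\max\Big\{0,\int_{F_z}\psi_zg\Big\}\phi_z .
\end{equation}

\begin{lemma}\label{Lem:Gap}
Let $g\in C(\overline\Gamma)$ and $\lambda\in L^2(\Gamma)$ be non-negative, with $\lambda g=0$ almost everywhere. Let $F\in\mathcal F_i$ and $\omega:=\omega_F$. Then
\begin{subequations}
\begin{align}
0\le\Pi_ig&\lesssim\overline g_\omega\quad\text{on }F,\label{Eq:GapA}\\
\|g-\Pi_ig\|_{L^\infty(F)}&\lesssim\varepsilon_F(g),\label{Eq:GapB}\\
\int_F\lambda\,\Pi_ig&\lesssim|F|^{1/2}\varepsilon_F(g)\,\|\lambda-\overline\lambda_\omega\|_{0,\omega}.\label{Eq:GapC}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
\textbf{@\eqref{Eq:GapA}:} This follows from the bound on $\psi_z$, because $F_z\subseteq\omega$ for every vertex $z$ of $F$.

\textbf{@\eqref{Eq:GapB}:} Since $g(z)\ge0$, the truncation does not increase the nodal error. Thus
\[
|\Pi_ig(z)-g(z)|\le\Big|\int_{F_z}\psi_zg-g(z)\Big|\lesssim\varepsilon_F(g),
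\]
because the middle term is unchanged if an affine function is subtracted from $g$. It remains to add the error of $I_ig$.

\textbf{@\eqref{Eq:GapC}:} We follow the dichotomy of \cite{DH1}. At least one of $\lambda$ and $g$ vanishes on a set $Z\subseteq\omega$ with $|Z|\ge|\omega|/2$.

\textbf{Case 1: $\lambda=0$ on $Z$.} Then $|Z|\,\overline\lambda_\omega^2\le\|\lambda-\overline\lambda_\omega\|_{0,\omega}^2$, and hence $\|\lambda\|_{0,\omega}\lesssim\|\lambda-\overline\lambda_\omega\|_{0,\omega}$. Since $\int_F\lambda\,\Pi_ig=\int_F\lambda(\Pi_ig-g)$, the claim follows from \eqref{Eq:GapB}.

\textbf{Case 2: $g=0$ on $Z$.} Let $q$ be the minimizer in the definition of $\varepsilon_F(g)$. Then $|q|\le\varepsilon_F(g)$ on $Z$. If $\nabla q\neq0$, the set $Z$ lies in a slab of width $2\varepsilon_F(g)/|\nabla q|$, so that
\[
h_F^m\lesssim|Z|\lesssim h_F^{m-1}\varepsilon_F(g)/|\nabla q| .
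\]
In any case $h_F|\nabla q|\lesssim\varepsilon_F(g)$, and therefore $\|g\|_{L^\infty(\omega)}\lesssim\varepsilon_F(g)$. We use \eqref{Eq:GapA}, $\lambda\ge0$ and $\lambda g=0$ to conclude
\[
\int_F\lambda\,\Pi_ig\lesssim\overline\lambda_\omega\int_\omega g=\int_\omega(\overline\lambda_\omega-\lambda)g\lesssim|F|^{1/2}\varepsilon_F(g)\|\lambda-\overline\lambda_\omega\|_{0,\omega}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem:Recovery}]
Let $g:=[u]\ge0$.

\textbf{Step 1: Convergence.} Choose $W,G\in C^\infty(\overline\Gamma)$ with $G\ge0$ that are close to $\tau_1u$ and $g$ in $H^{1/2}(\Gamma)$. To find $G$, extend $g$ to $H^{1/2}(\mathbb R^m)$, take the absolute value and mollify. The traces
\[
\varphi_1:=I_1^-W,\qquad\varphi_2:=I_2^+W+I_2G
\]
satisfy $\varphi_1\le W\le\varphi_2$. By Lemma \ref{Lem:Standard}(1), they converge to $W$ and $W+G$ in $H^{1/2}(\Gamma)$ as $h\to0$. The best approximation error of $u$ in $V_h$ also tends to zero. Hence Lemma \ref{Lem:Standard}(3) shows that $\dist(u,\Kex)\to0$. As $J$ is continuous, $\Eh\to0$.

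\textbf{Step 2: The estimate \eqref{Eq:Recovery}.} Under (R), we have $\|g\|_{1+\alpha,\Gamma}\lesssim M$, the gap $g$ is continuous, and $\lambda g=0$ almost everywhere. Note that $\tau_1u=w-\theta g$ and $\tau_2u=w+(1-\theta)g$. We set
\[
\varphi_1:=I_1^-W-\theta\,\Pi_1g,\qquad\varphi_2:=I_2^+W+(1-\theta)\,\Pi_2g .
\]
Let $v\in V_h$ be given by Lemma \ref{Lem:Standard}(3) with $z=u$. The best approximation error is bounded by a multiple of $h^{\bar s}\|u\|_{1+s}$. Thus \eqref{Eq:OneSided}, \eqref{Eq:GapB} and Lemma \ref{Lem:Standard}(1) give
\[
\|u-v\|_a\lesssim h^{\bar s}\big(M+\|W\|_{1+\alpha,\Gamma}\big)+\|w-W\|_{1/2,\Gamma}.
\]
The gap
\[
[v]=(I_2^+W-W)+(W-I_1^-W)+\theta\,\Pi_1g+(1-\theta)\,\Pi_2g
\]
is a sum of four non-negative functions, so $v\in\Kex$. By \eqref{Eq:OneSided}, the first two contribute at most four times the sum in \eqref{Eq:Recovery} to $\int_\Gamma\lambda[v]$. For the other two, \eqref{Eq:GapC}, \eqref{Eq:BH} and \eqref{Eq:Poincare} yield
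\[
\int_\Gamma\lambda\,\Pi_ig\lesssim\sum_{F\in\mathcal F_i}h_F^{1+2\alpha}|g|_{1+\alpha,\omega_F}|\lambda|_{\alpha,\omega_F}\lesssim h^{2s}M^2 .
\]
We insert $v$ into \eqref{Eq:Identity} and obtain \eqref{Eq:Recovery}.
\end{proof}

\section{Regularity of the mean surface}\label{Sec:Mean}

This section contains the proof of Lemma \ref{Lem:Mean}. The irregular parts of $\tau_1u$ and $\tau_2u$ are caused by the same pressure, acting in opposite directions. We show that they cancel in $w$.

We first recall the classical half-space solution \cite{Johnson}. Let $p\in L^2(\mathbb R^m)$ have a Fourier transform that vanishes for $|\xi|\le1$. Define the harmonic function $\Phi$ on $\{y>0\}$ by $\widehat\Phi(\xi,y):=|\xi|^{-2}\widehat p(\xi)\exp(-|\xi|y)$. For material constants $\mu,\nu$, let $U=(U',U_d)$ be given by
\begin{equation}
2\mu U':=(1-2\nu)\nabla'\Phi+y\nabla'\partial_y\Phi,\qquad 2\mu U_d:=-2(1-\nu)\partial_y\Phi+y\,\partial_y^2\Phi .
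\end{equation}
Differentiation gives $\mu\Div U=-(1-2\nu)\partial_y^2\Phi$ and $\mu\Delta U=\nabla\partial_y^2\Phi$. Consequently,
\[
\Div\sigma(U)=0,\qquad\sigma(U)e=\big(y\nabla'\partial_y^2\Phi,\ -\partial_y^2\Phi+y\,\partial_y^3\Phi\big).
\]
On $\{y=0\}$ this means $\sigma(U)e=-pe$. Moreover, $U_d=\frac{1-\nu}{\mu}\Lambda p$ there, where $\Lambda$ is the Fourier multiplier $|\xi|^{-1}$. Plancherel's identity shows that the $H^1$ norm of $U$ is bounded by a multiple of $\|p\|_{0,\mathbb R^m}$.

Let $U_2$ be this field for the second material. Let $U_1$ be the mirror image $(U'(x',-y),-U_d(x',-y))$ of the field for the first material. Then $U_1\cdot e=-c_1\Lambda p$ and $U_2\cdot e=c_2\Lambda p$ on $\{y=0\}$, and therefore
\begin{equation}\label{Eq:Cancel}
\sigma_1(U_1)e=\sigma_2(U_2)e=-pe,\qquad c_2\,U_1\cdot e+c_1\,U_2\cdot e=0\qquad\text{on }\{y=0\}.
\end{equation}

Let $B_\rho^1$ and $B_\rho^2$ be the lower and upper halves of a ball of radius $\rho$ centered on $\{y=0\}$, and let $D_\rho$ be their common flat boundary. We use the local regularity estimate for the traction problem of the Lam\'e system \cite[Thm. 4.18]{McLean}. If $R\in H^1(B_2^i)^d$ and the right-hand side below is finite, then
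\begin{equation}\label{Eq:Neumann}
\|R\|_{3,B_1^i}\lesssim\|R\|_{1,B_2^i}+\|\Div\sigma_i(R)\|_{1,B_2^i}+\|\sigma_i(R)e\|_{3/2,D_2}.
\end{equation}

\begin{lemma}\label{Lem:Local}
Let $1/2<t\le1$. Suppose that $u_i\in H^{1+t}(B_{2\rho}^i)^d$ and $f_i\in H^1(B_{2\rho}^i)^d$ satisfy $-\Div\sigma_i(u_i)=f_i$. Suppose also that $\sigma_1(u_1)e=\sigma_2(u_2)e=-\pi e$ on $D_{2\rho}$ for a scalar function $\pi$. Then $w:=(c_2u_1+c_1u_2)\cdot e/(c_1+c_2)$ satisfies
\[
\rho^{3/2-t}|w|_{2,D_\rho}\lesssim\sum_{i=1}^2\Big(|u_i|_{1+t,B_{2\rho}^i}+\rho^{1-t}\|f_i\|_{0,B_{2\rho}^i}+\rho^{2-t}|f_i|_{1,B_{2\rho}^i}\Big).
\]
\end{lemma}

\begin{proof}
The assertion is invariant under scaling, so let $\rho=1$. Denote its right-hand side by $A$. Choose affine fields $q_i$ with $\|u_i-q_i\|_{1+t,B_2^i}\lesssim A$. Since $t>1/2$, the trace theorem bounds $\sigma_i(u_i-q_i)e$ in $L^2(D_2)$ by a multiple of $A$. The stress of $q_i$ is constant. Splitting off the mean value over $D_2$, we can therefore write
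\[
\sigma_i(u_i-q_i)e=b_i-(\pi-\overline\pi)e\quad\text{on }D_2,\qquad b_i\in\mathbb R^d,\qquad|b_i|+\|\pi-\overline\pi\|_{0,D_2}\lesssim A .
\]
Extend $\pi-\overline\pi$ by zero to $\mathbb R^m$. Decompose it as $p+p^\flat$, where $p^\flat$ contains the frequencies $|\xi|\le1$. Then $\|p\|_{0,\mathbb R^m}+\|p^\flat\|_{2,\mathbb R^m}\lesssim A$.

Let $U_i$ be the half-space solutions for $p$, and set $R_i:=u_i-q_i-U_i$. We have
\[
\|R_i\|_{1,B_2^i}\lesssim A,\qquad-\Div\sigma_i(R_i)=f_i,\qquad\sigma_i(R_i)e=b_i-p^\flat e\quad\text{on }D_2 .
\]
Thus \eqref{Eq:Neumann} gives $\|R_i\|_{3,B_1^i}\lesssim A$. By \eqref{Eq:Cancel}, the function $w$ differs from $(c_2R_1+c_1R_2)\cdot e/(c_1+c_2)$ by an affine function. The trace theorem now yields $|w|_{2,D_1}\lesssim A$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem:Mean}]
By a Whitney covering argument, there are points $x_j\in\Gamma$ with radii $\rho_j:=c_\Omega r(x_j)$ such that the discs $D_j$ of radius $\rho_j$ around $x_j$ cover $\Gamma$ and the balls $B(x_j,2\rho_j)$ have finite overlap. We have $r\approx\rho_j\lesssim1$ on $D_j$. The halves of $B(x_j,2\rho_j)$ lie in the two bodies, so by \eqref{Eq:Strong}, Lemma \ref{Lem:Local} applies on each of these balls. Recall that $1-\alpha=3/2-s$.

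\textbf{Case 1: $s\le1$.} We take $t=s$, square the local estimates and sum over $j$.

\textbf{Case 2: $s>1$.} We take $t=1$ and multiply the local estimates by $\rho_j^{1-s}$. On the half-balls, $d_i:=\dist(\cdot,\partial\Omega_i)\le2\rho_j$. Squaring and summing therefore gives
\[
\|r^{1-\alpha}D^2w\|_{0,\Gamma}\lesssim\sum_{i=1}^2\Big(\|d_i^{1-s}D^2u_i\|_{0,\Omega_i}+\|d_i^{1-s}f_i\|_{0,\Omega_i}+|f_i|_{1,\Omega_i}\Big).
\]
Since $s-1<1/2$, Hardy's inequality \eqref{Eq:Hardy} bounds the right-hand side by a multiple of $\|u\|_{1+s}+\|f\|_1$.
\end{proof}

\section{Penetration between the slave nodes}\label{Sec:Penetration}

\begin{proof}[Proof of Lemma \ref{Lem:Penetration}]
Write $\chi=(\chi-I_2\varphi)+I_2\varphi$ and apply Lemma \ref{Lem:Standard}(1) to $\varphi-I_2\varphi$. It then suffices to prove
\begin{subequations}\label{Eq:Two}
\begin{align}
\|\chi-I_1\chi\|_{L^1(\Gamma)}&\lesssim\kappa\|\chi\|_{1/2,\Gamma}&&\forall\chi\in S_2,\label{Eq:TwoA}\\
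\|I_2\varphi-I_1I_2\varphi\|_{L^1(\Gamma)}&\lesssim\kappa h^{\alpha+1/2}\|\varphi\|_{1+\alpha,\Gamma}&&\forall\varphi\in H^{1+\alpha}(\Gamma).\label{Eq:TwoB}
\end{align}
\end{subequations}

\textbf{Case 1: $h_1\le h_2$.} Let $E$ range over the interior edges of $\mathcal F_2$, or over its interior vertices if $m=1$. Let $j_E(\chi)$ be the modulus of the jump of $\nabla\chi$ across $E$. A slave facet $F$ is convex, so the oscillation of $\nabla\chi$ on $F$ is at most $\sum_{E\cap F\neq\emptyset}j_E(\chi)$. Hence
\[
\|\chi-I_1\chi\|_{L^\infty(F)}\le2h_1\sum_{E\cap F\neq\emptyset}j_E(\chi).
\]
The slave facets that meet a given $E$ lie within distance $h_1$ of it, so their total measure is $\lesssim h_1h_2^{m-1}$. The number of all $E$ is $\lesssim h_2^{-m}$. Therefore
\[
\|\chi-I_1\chi\|_{L^1(\Gamma)}\lesssim h_1^2h_2^{m-1}\sum_Ej_E(\chi)\lesssim h_1^2h_2^{-1}X(\chi),\qquad X(\chi)^2:=h_2^m\sum_Ej_E(\chi)^2 .
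\]
An inverse inequality gives $X(\chi)\lesssim\|\nabla\chi\|_{0,\Gamma}\lesssim h_2^{-1/2}\|\chi\|_{1/2,\Gamma}$, which proves \eqref{Eq:TwoA}.

If $F\in\mathcal F_2$ contains $E$, then $j_E(I_2\varphi)\lesssim h_2^{-1}\varepsilon_F(\varphi)$. By \eqref{Eq:BH}, $X(I_2\varphi)\lesssim h_2^\alpha\|\varphi\|_{1+\alpha,\Gamma}$, which proves \eqref{Eq:TwoB}.

\textbf{Case 2: $h_1>h_2$.} A master facet meets only a bounded number of slave facets. Thus there is $n\lesssim1$ such that, for $F\in\mathcal F_1$, all master facets that meet $F$ lie in $\omega:=\omega_F^n$.

We use the embedding $H^{1/2}\subseteq L^p$ on the reference facet, with norm $C_p$. It holds for $p=4$ if $m=2$, and for all $2\le p<\infty$ with $C_p\lesssim\sqrt p$ if $m=1$. We apply an inverse inequality on the master facets, and then the scaled embedding and \eqref{Eq:Poincare} on the slave facets in $\omega$:
\[
\|\chi-I_1\chi\|_{L^\infty(F)}\le2\|\chi-\overline\chi_\omega\|_{L^\infty(F)}\lesssim h_2^{-m/p}\|\chi-\overline\chi_\omega\|_{L^p(\omega)}
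\lesssim C_p\Big(\frac{h_1}{h_2}\Big)^{m/p}h_1^{(1-m)/2}|\chi|_{1/2,\omega}.
\]
Squaring, integrating and summing over $F$ gives
\[
\|\chi-I_1\chi\|_{0,\Gamma}\lesssim C_p(h_1/h_2)^{m/p}h_1^{1/2}\|\chi\|_{1/2,\Gamma}.
\]
This implies \eqref{Eq:TwoA}, with $p=4$ for $m=2$ and $p=2+\log(h_1/h_2)$ for $m=1$.

Finally, every affine $q$ satisfies $\|I_2\varphi-I_1I_2\varphi\|_{L^\infty(F)}\le2\|\varphi-q\|_{L^\infty(\omega)}$. By \eqref{Eq:BH}, the left-hand side of \eqref{Eq:TwoB} is $\lesssim h_1^{1+\alpha}\|\varphi\|_{1+\alpha,\Gamma}$. Since $h_1^{1/2}\le\kappa$ in the present case, \eqref{Eq:TwoB} follows.
\end{proof}

\section{Lower bounds}\label{Sec:Lower}

We now prove the three parts of Theorem \ref{Thm:Lower}.

\subsection{The contact patch test}

For $\ell=\ell_0$ we have $u=0$ and $\Eh=0$. Estimate \eqref{Eq:NodalBound} and $J(u_h)\le0$ give $\|u_h\|_a\lesssim\min\{1,\kappa\}$, so only the lower bounds are needed. Since $\KI$ is a convex cone, $a(u_h,v)\ge\ell_0(v)$ for all $v\in\KI$. Hence
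\begin{equation}\label{Eq:Test}
\|u-u_h\|_a\ge\frac{-\int_\Gamma[v]}{\|v\|_a}\qquad\forall v\in\KI\setminus\{0\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{Thm:Lower}(1)]
Let $c\in(0,1)$ be a small constant, to be fixed below, and $C_0:=2/c$. Set $R:=ch_1$ if $d=2$, and $R:=2h_2$ if $d=3$. In both cases $2h_2\le R\le ch_1$. With $\varrho:=\dist(\cdot,\mathcal N_1)$ and $L:=\log(R/h_2)$, define on $\mathbb R^d$
\[
\zeta:=\min\big\{1,\max\{0,L^{-1}\log(R/\varrho)\}\big\},\qquad\text{so that}\qquad|\nabla\zeta|\lesssim\frac{1}{L(\varrho+h_2)} .
\]
We have $\zeta=1$ where $\varrho\le h_2$, and $\zeta=0$ where $\varrho\ge R$. Thus $I_2\zeta=1$ on $\mathcal N_1$, and $I_2\zeta=0$ where $\varrho\ge2R$. As $\operatorname{card}\mathcal N_1\lesssim h_1^{-m}$, we obtain $\int_\Gamma I_2\zeta\lesssim c^m$. We fix $c$ so that this integral is at most $|\Gamma|/2$.

Integration in polar coordinates around the slave nodes gives
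\[
\|\nabla\zeta\|_{0,\Omega_2}^2\lesssim\frac{h_1^{-m}}{L^2}\int_0^{R}\frac{t^{m}\,dt}{(t+h_2)^2}\lesssim\kappa^{-2}.
\]
On every master facet, the values of $\varrho+h_2$ are comparable. Therefore $|\zeta-I_2\zeta|+h_2|\nabla'(\zeta-I_2\zeta)|\lesssim h_2L^{-1}(\varrho+h_2)^{-1}$ on $\Gamma$, and \eqref{Eq:Mult} yields
\[
\|\zeta-I_2\zeta\|_{1/2,\Gamma}^2\lesssim\frac{h_2h_1^{-m}}{L^2}\int_0^{2R}\frac{t^{m-1}\,dt}{(t+h_2)^2}\lesssim\kappa^{-2}.
\]
By the trace theorem, $\chi:=I_2\zeta-1\in S_2$ satisfies $\|\chi\|_{1/2,\Gamma}\lesssim1+\kappa^{-1}$. The function $v:=L_2\chi$ has the gap $[v]=\chi$, which vanishes on $\mathcal N_1$. Hence $v\in\KI$ and $-\int_\Gamma[v]\ge|\Gamma|/2$. Now \eqref{Eq:Test} gives $\|u-u_h\|_a\gtrsim(1+\kappa^{-1})^{-1}\approx\min\{1,\kappa\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Lower}(2)]
Let $H:=1/(2N)$ with $N\in\mathbb N$. We describe the interface meshes and a function $\chi\in S_2$. Any shape-regular volume meshes with these facets may be used.

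\textbf{Case 1: $d=2$.} The master mesh is uniform with step $H$. The slave mesh is uniform with step $b:=2H/n$, where $n\ge3$ is odd. The master nodes $jH$ with even $j$ are slave nodes, and those with odd $j$ are midpoints of slave intervals. Let $\chi(jH):=1$ for even $j$ and $\chi(jH):=0$ for odd $j$. Then $I_1\chi=\chi$ except on the $N$ slave intervals around the odd nodes. Each of these contributes $b^2/(4H)$ to the integral of $I_1\chi-\chi$, so
\[
\int_\Gamma(I_1\chi-\chi)=\frac{b^2}{8H^2}.
\]

\textbf{Case 2: $d=3$.} The master mesh consists of squares of side $H$. Each is cut along the diagonal that joins its two vertices $(jH,kH)$ with $j+k$ even. Let $\chi:=0$ at these vertices and $\chi:=1$ at the others. The slave mesh consists of squares of side $b:=H/n$, $n\in\mathbb N$, all cut in the direction $(1,1)$. Then $\mathcal N_2\subseteq\mathcal N_1$, so $\KI=\KII$.

Half of the master squares are cut in the direction $(1,1)$, and on these $I_1\chi=\chi$. On each of the others, $\chi=|x_1+x_2-H|/H$ in local coordinates. There, $I_1\chi=\chi$ except on the $n$ slave squares along the master diagonal. On each of these, the mean of $\chi$ is $b/(3H)$ and the mean of $I_1\chi$ is $2b/(3H)$. Hence
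\[
\int_\Gamma(I_1\chi-\chi)=\frac{1}{2H^2}\cdot n\cdot\frac{b^3}{3H}=\frac{b^2}{6H^2}.
\]

In both cases $h_1\approx b$ and $h_2\approx H$. The function $v:=L_1I_1\chi+L_2\chi$ has the gap $\chi-I_1\chi$, so $v\in\KI$. Both $\chi$ and $I_1\chi$ are bounded by one and have gradients $\lesssim H^{-1}$. By \eqref{Eq:Mult}, $\|v\|_a\lesssim H^{-1/2}$. Thus \eqref{Eq:Test} gives $\|u-u_h\|_a\gtrsim b^2H^{-3/2}$.
\end{proof}

\subsection{Rough loads on staggered meshes}

Consider the box geometry with $d=2$, and write points as $(x,y)$. For $H=1/N$, take quasi-uniform meshes with $h\approx H$ and
\[
\mathcal N_1=\{kH\mid0\le k\le N\},\qquad\mathcal N_2=\{(k+\tfrac12)H\mid0\le k<N\}\cup\{0,1\}.
\]
On these meshes, bending the interface forces the gap to open.

\begin{lemma}\label{Lem:Kink}
All $v\in\KII$ and $\psi\in C_c^\infty(0,1)$ satisfy
\[
\Big|\int_0^1\tau_1v\,\psi''\Big|\le8H^{-2}\|\psi\|_{L^\infty(0,1)}\int_0^1[v].
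\]
\end{lemma}

\begin{proof}
Let $z$ be an interior node of $\mathcal N_1$, and let $g_-,g_0,g_+\ge0$ be the values of $[v]$ at $z-H/2$, $z$ and $z+H/2$. The trace $\tau_2v$ is affine on $[z-H/2,z+H/2]$. Hence the jump of $(\tau_1v)'$ at $z$ has modulus
\[
\frac2H|g_--2g_0+g_+|\le\frac2H(g_-+2g_0+g_+)=\frac{8}{H^2}\int_{z-H/2}^{z+H/2}[v].
\]
We integrate by parts twice and sum over $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Lower}(3)]
\textbf{Step 1: The solution.} Fix $\zeta\in C_c^\infty(0,1)\setminus\{0\}$, and $\eta\in C_c^\infty(-1,1)$ with $\eta=1$ near zero. For $0<\delta<1$, let
\[
\psi_\delta(x):=\zeta(x)\sin(x/\delta),\qquad U_\delta(x,y):=\delta^{s+1/2}\eta(y/\delta)\big(-y\psi_\delta'(x),\ \psi_\delta(x)\big).
\]
This field is smooth across $\Gamma$, so $[U_\delta]=0$, and its strain vanishes on $\Gamma$. It is supported in $|y|\le\delta$, and each derivative costs a factor $\delta^{-1}$. Thus $\|U_\delta\|_k\lesssim\delta^{s+1-k}$ for $k=1,2,3$, and $\|U_\delta\|_{1+s}\lesssim1$ by interpolation. For small $\delta$ we also have
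\begin{equation}\label{Eq:psi}
\|\psi_\delta'\|_{0,\Gamma}^2\ge c_*\delta^{-2},\qquad\Big|\int_0^1\varphi\,\psi_\delta''\Big|\lesssim\delta^{-3/2}\|\varphi\|_{1/2,\Gamma}
\end{equation}
with some $c_*>0$. The second bound follows by interpolation between the bounds $\delta^{-2}\|\varphi\|_{0,\Gamma}$ and $\delta^{-1}\|\varphi\|_{1,\Gamma}$.

We will choose a constant $\gamma\in(0,1)$ and a decreasing sequence of mesh sizes $H_j$. Define $\delta_j$ by $\delta_j^{s+3/2}=\gamma H_j^2$, and set
\[
u:=\sum_{k\ge1}2^{-k}U_{\delta_k},\qquad u^j:=\sum_{k<j}2^{-k}U_{\delta_k},\qquad\ell(v):=a(u,v)-\int_\Gamma[v].
\]
Then $u\in H^{1+s}$ solves \eqref{Eq:KKT} with $\lambda=1$, and
\begin{equation}\label{Eq:Tail}
\|u-u^j\|_1\lesssim2^{-j}\delta_j^s .
\end{equation}
For $s=1$, the stress of $u$ vanishes on $\Gamma$, and $u$ vanishes near the rest of the boundary. So $\ell$ has the form \eqref{Eq:Load} with $f_i=-\Div\sigma_i(u_i)\in L^2$, $t_i=0$ and $p_0=1$.

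\textbf{Step 2: The discrete solution cannot follow the $j$-th oscillation.} Let $u_h$ be the two-pass solution for $H=H_j$, and abbreviate $\delta:=\delta_j$. Below, $C$ is independent of $j$ and $\gamma$, while $C_j$ may also depend on $\delta_1,\dots,\delta_{j-1}$.

The field $u^j$ is smooth and has zero gap. We apply Lemma \ref{Lem:Standard} with the traces $I_1^-\tau_1u^j$ and $I_2^+\tau_1u^j$. This gives $v\in\Kex$ with $\|u^j-v\|_a^2+\int_\Gamma[v]\le C_jH^2$. By \eqref{Eq:Falk}, \eqref{Eq:Identity} and \eqref{Eq:Tail},
\[
\int_\Gamma[u_h]\le\Eh^2\le C\,4^{-j}\delta^{2s}+C_jH^2 .
\]
Lemma \ref{Lem:Kink} and $H^{-2}=\gamma\delta^{-s-3/2}$ then give
\[
\Big|\int_0^1\tau_1u_h\,\psi_\delta''\Big|\le C\gamma\,2^{-j}\delta^{s-3/2}+C_j .
\]
On the other hand, $\tau_1u^{j+1}=\tau_1u^j+2^{-j}\delta^{s+1/2}\psi_\delta$. We integrate by parts, twice in the first term and once in the second. With \eqref{Eq:psi} we obtain
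\[
\Big|\int_0^1\tau_1u^{j+1}\psi_\delta''\Big|\ge c_*2^{-j}\delta^{s-3/2}-C_j .
\]
Fix $\gamma$ with $C\gamma\le c_*/4$. Since $s<3/2$, we can choose $H_j$ so small that $2C_j\le\frac{c_*}{4}2^{-j}\delta^{s-3/2}$. The two integrals then differ by at least $\frac{c_*}{2}2^{-j}\delta^{s-3/2}$. The second bound in \eqref{Eq:psi} and the trace theorem yield
\[
\|u^{j+1}-u_h\|_1\gtrsim2^{-j}\delta_j^s .
\]

\textbf{Step 3: Conclusion.} We choose the $H_j$ inductively. In addition to the condition from Step 2, we require that $H_j\le2^{-j^2}$ and that $\delta_j/\delta_{j-1}$ is below a small fixed constant. By \eqref{Eq:Tail}, the tail $u-u^{j+1}$ can then be absorbed, and
\[
\|u-u_h\|_a\gtrsim2^{-j}\delta_j^s\approx2^{-j}H_j^{4s/(2s+3)}=H_j^{4s/(2s+3)+o(1)} .\qedhere
\]
\end{proof}

\subsection{Conclusion}

Over-constraining the interface does not prevent convergence of unilateral contact, because the gap is allowed to open slightly. For regular data it does not even reduce the rate (Theorem \ref{Thm:Main}). Lemma \ref{Lem:Kink} indicates why locking is nevertheless seen on fixed meshes. On staggered meshes, a constant pressure $\lambda$ adds to the energy \eqref{Eq:Identity} at least $\lambda H^2/8$ times the total variation of the slope of the interface. This acts as an artificial resistance to bending. It can be large at high pressure on coarse meshes, but it vanishes under refinement. If the inequality constraint is replaced by an equality, the same lemma forces the interface to remain straight, so tied two-pass contact does lock.

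Our results cover linear simplicial elements and frictionless small-strain contact on a flat interface without initial gap. Curved interfaces, friction and higher polynomial degrees are not treated here.

\appendix

\section{Technical results}

\begin{proof}[Proof of Lemma \ref{Lem:Standard}]
\textbf{@1.:} By \eqref{Eq:BH}, we have $\|\varphi-\chi\|_{0,F}\lesssim h_F^{1+\alpha}|\varphi|_{1+\alpha,\omega_F}$. The same bound holds for the function $\chi-I_i\varphi$, which is affine on $F$. An inverse inequality and \eqref{Eq:Interp} give $\|\nabla(\varphi-\chi)\|_{0,F}\lesssim h_F^\alpha|\varphi|_{1+\alpha,\omega_F}$. We sum over $F$ and apply \eqref{Eq:Mult}.

\textbf{@2.:} The sets $\overline\Gamma$ and $\Gamma_{D,i}$ are disjoint. Hence $\chi$ has a linear, bounded extension from $H^{1/2}(\Gamma)$ to $H^1(\Omega_i)$ that vanishes on $\Gamma_{D,i}$. We apply the Scott--Zhang operator \cite{SZ}, with averaging facets in $\overline\Gamma$ for the nodes in $\overline\Gamma$ and in $\Gamma_{D,i}$ for the nodes in $\Gamma_{D,i}$. This operator is $H^1$-stable on shape-regular meshes and preserves both traces. Multiplying the result by $e$ defines $L_i\chi$ on $\Omega_i$.

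\textbf{@3.:} Let $z_h$ be the best approximation of $z$ in $V_h$, and set $v:=z_h+\sum_iL_i(\varphi_i-\tau_iz_h)$. The claim follows from part 2 and the trace theorem.
\end{proof}

\end{document}
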